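\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{^{\mathrm{opp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hspace*{\fill}$\square$}
\begin{document}
\parskip3pt

\noindent{\LARGE\bf A direct construction of the subfactors\\[4pt]
associated with closed systems of sectors}

\vskip6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract:}
We give a short proof of Rehren's theorem that two extensions of finite closed
systems of sectors to a common factor determine an irreducible subfactor
$N_1\otimes N_2\opp\subset B$ with prescribed dual canonical endomorphism. The
algebra $B$ is written down directly. Its closure under the adjoint is an
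identity between two finite sums which agree term by term. No reconstruction
theorem for Q-systems or module categories is used.}

\section{Introduction and results}

The given factors are of type III. Homomorphisms are unital and normal, and all
endomorphisms have finite dimension $d(\,\cdot\,)$. We write
$\Hom(\sigma,\tau)$ for the space of operators $t$ with
$t\sigma(x)=\tau(x)t$ for all $x$. The monoidal product of such a $t$ with
another intertwiner $t'$ is $t\times t'=t\sigma(t')=\tau(t')t$.

We recall the terminology of \cite{R1}. A set $\Delta$ of pairwise inequivalent
irreducible endomorphisms of $N$ is a {\em closed $N$-system} if it contains
$\id_N$ and, up to equivalence, the conjugates of its elements and the
irreducible components of their products. An {\em extension} of $\Delta$
consists of a finite index inclusion of factors $N\subset M$ and endomorphisms
$\alpha_\lambda$ of $M$ such that, for $\lambda,\kappa,\nu\in\Delta$,

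(E1) \quad $\alpha_\lambda$ restricts to $\lambda$ on $N$,

(E2) \quad $\Hom(\nu,\lambda\kappa)\subset
\Hom(\alpha_\nu,\alpha_\lambda\alpha_\kappa)$.

\noindent Our subject is the main result of \cite{R1,R2}.

\medskip
{\bf Theorem (Rehren):} {\sl Let $\Delta_i$ be finite closed $N_i$-systems
($i=1,2$), with extensions $\alpha$ of $\Delta_1$ and $\beta$ of $\Delta_2$ to
the same factor $M$. Put $A=N_1\otimes N_2\opp$. There are a factor $B$ and an
irreducible inclusion $\iota:A\to B$ of finite index whose dual canonical
endomorphism is}
$$\theta=\bar\iota\iota\simeq\bigoplus_{\lambda\in\Delta_1,\ \mu\in\Delta_2}
Z_{\lambda,\mu}\;\lambda\otimes\mu\opp,\qquad
Z_{\lambda,\mu}=\dim\Hom(\alpha_\lambda,\beta_\mu).$$

The construction also gives the locality statement
\cite[Proposition 1]{R1}, through which the Theorem is applied to
two-dimensional conformal field theory. It concerns the canonical isometry
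$w_1\in\Hom(\theta,\theta^2)$, the image under $\bar\iota$ of an isometry in
$\Hom(\id_B,\iota\bar\iota)$.

\medskip
{\bf Proposition (Rehren):} {\sl Suppose that $\Delta_1,\Delta_2$ carry unitary
braidings $\eps_1,\eps_2$ with

{\rm (E3)} \quad $(\psi\times\phi)\,\eps_1(\lambda,\lambda')=
\eps_2(\mu,\mu')\,(\phi\times\psi)$

\noindent for all $\lambda,\lambda'\in\Delta_1$, $\mu,\mu'\in\Delta_2$,
$\phi\in\Hom(\alpha_\lambda,\beta_\mu)$ and
$\psi\in\Hom(\alpha_{\lambda'},\beta_{\mu'})$. Then the inclusion constructed
below satisfies $\eps(\theta,\theta)w_1=w_1$, where $\eps$ is induced by
$\eps_1$ and $\eps_2\opp$.}
\medskip

The Theorem generalizes the construction of Longo and Rehren
\cite[Prop.\ 4.10]{LR}. Rehren proves it by giving the numerical coefficients of
$w_1$ in bases of intertwiners and checking the relations of a Q-system.
Associativity, the Frobenius relation and the isometry of $w_1$ each take a
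separate computation with a change of bases. These computations rest on a lemma
that the left inverses induced on $M$ are standard. Longo's theorem \cite{L2}
then supplies $B$.

For $\alpha$-induction from a non-degenerate braiding, Rehren's Q-system was
later identified with the dual of a Longo--Rehren Q-system \cite{K} and with the
full centre \cite{BKL}. In the general case, the shortest route that we know in
the literature is categorical. The two systems act from the left and from the
right on the endomorphisms of $M$ which they generate, and $\theta$ is Ostrik's
internal endomorphism algebra \cite{O} of $\id_M$ in this module category. One
then needs the theorem that such an algebra is a Q-system
\cite[Thm.\ A.1 and its proof]{NY} (see also \cite{JP2,CFHPS}), and after that
Longo's theorem. On this route the work lies in those two theorems.

The proof below uses neither of them, nor the Longo--Rehren case, nor Rehren's
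lemma. It rests on an explicit $A$-valued bracket of intertwiners,
formula (\ref{bracket}), which treats the two subfactors differently: $N_2$
enters through a sum over a basis, and $N_1$ only through a conditional
expectation. Because of this, no trace on intertwiners of $M$ is needed, and the
one identity of substance, (L3), holds term by term. There are no recoupling
matrices, and the isometry of $w_1$ never has to be verified.

Several ingredients are borrowed. The basis independent sums
$\sum_t t\otimes j(t)$ come from \cite{LR}, and our multiplication is Rehren's,
written without coordinates. Deducing associativity from naturality is the usual
passage from lax monoidal functors to algebras \cite{O,JP1}. Adjoints of
generators are expressed by conjugate intertwiners in Masuda's version of the
Longo--Rehren algebra \cite{M} and in the duality theory of quantum group
actions \cite{PR,N}. The description of $B$ by one intertwining relation is
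Longo's \cite{L2}; we prove what we need about it. What we have not found
elsewhere is the formula (\ref{bracket}) and the resulting proof of (L3).

\section{Proofs}

We use the following basic facts of index theory \cite{L1,LRo}.

(F1) A subfactor of finite index is the range of a faithful conditional
expectation. We fix one, $E:M\to N_1$.

(F2) Homomorphisms $\sigma,\bar\sigma$ between type III factors are conjugate
and of finite dimension if and only if there are
$R\in\Hom(\id,\bar\sigma\sigma)$ and $\bar R\in\Hom(\id,\sigma\bar\sigma)$ with
$\bar R^*\sigma(R)=1$ and $R^*\bar\sigma(\bar R)=1$. We write
$R_\sigma,\bar R_\sigma$ for a standard solution, so both have norm
$d(\sigma)^{1/2}$. Intertwiner spaces between homomorphisms of finite dimension
are finite-dimensional.

(F3) The functionals $\Tr_\sigma(x)=\bar R_\sigma^*x\bar R_\sigma$ on
$\Hom(\sigma,\sigma)$ are positive and faithful, and satisfy
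$$\Tr_\sigma(t^*t')=\Tr_\tau(t't^*),\qquad
\Tr_{\tau\bar\sigma}(x)=\Tr_\tau\big(\tau(R_\sigma)^*\,x\,\tau(R_\sigma)\big)$$
for $t,t'\in\Hom(\sigma,\tau)$ and $x\in\Hom(\tau\bar\sigma,\tau\bar\sigma)$.

We need (F3) only within $N_2$. It provides scalar products
$(t|t')=\Tr(t^*t')$ for which $t\mapsto t^*$ is antiunitary and the Frobenius
map
\begin{equation}\label{frob}
\Hom(\tau\bar\sigma,\tau')\to\Hom(\tau,\tau'\sigma),\qquad
u\mapsto u\,\tau(R_\sigma),
\end{equation}
is isometric. This map is unitary, since $t$ is the image of
$\tau'(\bar R_\sigma^*)t$.

Let $\Pi_i$ be the set of finite products of elements of $\Delta_i$; it contains
a conjugate of each of its elements. By (E2) the injective map $\alpha_\id$ is
idempotent, so $\alpha_\id=\id_M$. Extend $\alpha$ multiplicatively to products.
Then
\begin{equation}\label{functor}
\Hom(\lambda,\lambda')\subset\Hom(\alpha_\lambda,\alpha_{\lambda'})
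\qquad(\lambda,\lambda'\in\Pi_1).
\end{equation}
Indeed, decomposing one factor at a time and using (E2), we find isometries
$s_i\in\Hom(\nu_i,\lambda)\cap\Hom(\alpha_{\nu_i},\alpha_\lambda)$ with
$\nu_i\in\Delta_1$ and $\sum s_is_i^*=1$, and likewise $s'_k$ for $\lambda'$.
The operators $s'_ks_i^*$ with $\nu'_k=\nu_i$ span $\Hom(\lambda,\lambda')$,
which gives (\ref{functor}). Applied to the operator $1$, it also shows that
$\alpha_\lambda$ does not depend on the factorization of $\lambda$. The same
holds for $\beta$.

For $\lambda\in\Pi_1$ and $\mu\in\Pi_2$ put
$H(\lambda,\mu)=\Hom(\alpha_\lambda,\beta_\mu)$. An {\em arrow} is an element
$\phi\in H(\lambda,\mu)$ together with its labels $\lambda,\mu$, and we set
$\rho_\phi=\lambda\otimes\mu\opp$. Here $\mu\opp=j\mu j^{-1}$, where
$j(y)=(y^*)\opp$ is the antilinear $*$-isomorphism of $N_2$ onto $N_2\opp$. For
$\phi\in H(\lambda,\mu)$ and $\psi\in H(\lambda',\mu')$ define
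\begin{equation}\label{bracket}
\br\phi\psi=\sum_t E(\phi^*t\,\psi)\otimes j(t)\ \in A,
\end{equation}
where $t$ runs through an orthonormal basis of $\Hom(\mu',\mu)$. The sum does
not depend on the basis, because $j$ is antilinear. We have
$\phi^*t\psi\in\Hom(\alpha_{\lambda'},\alpha_\lambda)$, and by (E1) the
$N_1$-bimodule map $E$ sends this space into $\Hom(\lambda',\lambda)$. Hence
$\br\phi\psi\in\Hom(\rho_\psi,\rho_\phi)$.

\medskip
{\bf Lemma:} {\sl Let $\phi\in H(\lambda,\mu)$, $\psi\in H(\lambda',\mu')$ and
$\chi\in H(\lambda'',\mu'')$. Then

{\rm (L1)} \quad $\br\phi\psi^*=\br\psi\phi$,

{\rm (L2)} \quad $\br\phi{v^*\psi s}=\br\phi\psi\,(s\otimes j(v))$ \ for
$s\in\Hom(\lambda'',\lambda')$, $v\in\Hom(\mu'',\mu')$,

{\rm (L3)} \quad $\br{\psi\times\phi}\chi=
\br\psi{\chi\times\bar\phi}\,\rho_\chi(r)$,

\noindent where
$\bar\phi=\beta_{\bar\mu}(\bar R_\lambda^*\phi^*)R_\mu\in H(\bar\lambda,\bar\mu)$
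and $r=R_\lambda\otimes j(R_\mu)$ are independent of $\psi$ and $\chi$.}
\medskip

{\em Proof of the Lemma:} (L1) holds because $t\mapsto t^*$ takes orthonormal
bases to orthonormal bases.

For (L2), let $t$ and $u$ run through orthonormal bases of $\Hom(\mu',\mu)$ and
$\Hom(\mu'',\mu)$. The trace property gives $uv^*=\sum_t(tv|u)\,t$, and
antilinearity gives $\sum_u(tv|u)\,j(u)=j(tv)$. Therefore
$$\sum_uE(\phi^*uv^*\psi s)\otimes j(u)=\sum_tE(\phi^*t\psi)\,s\otimes j(tv).$$

For (L3), the intertwining properties of $R_\mu$ and $\phi^*$ and the conjugate
equations give
$$\bar\phi R_\lambda
=\beta_{\bar\mu}\big(\bar R_\lambda^*\lambda(R_\lambda)\phi^*\big)R_\mu
=\beta_{\bar\mu}(\phi^*)R_\mu .$$
Let $u$ run through an orthonormal basis of $\Hom(\mu''\bar\mu,\mu')$. By
(\ref{frob}), $t=u\mu''(R_\mu)$ runs through one of $\Hom(\mu'',\mu'\mu)$. For
each $u$ we have, in $M$,
\begin{align*}
(\psi\times\phi)^*\,t\,\chi
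&=\psi^*\beta_{\mu'}(\phi^*)\,u\,\beta_{\mu''}(R_\mu)\,\chi
 =\psi^*u\,\beta_{\mu''}\big(\beta_{\bar\mu}(\phi^*)R_\mu\big)\,\chi\\
&=\psi^*u\,\beta_{\mu''}(\bar\phi R_\lambda)\,\chi
 =\psi^*u\,(\chi\times\bar\phi)\,\lambda''(R_\lambda).
\end{align*}
Apply $E$, take out $\lambda''(R_\lambda)\in N_1$, tensor with
$j(t)=j(u)\,j(\mu''(R_\mu))$, and sum over $u$. \QED

\medskip
{\em Proof of the Theorem:} We define $\theta$, then a multiplication on
$\theta$, and then $B$.

{\em The endomorphism.} Let $\phi,\psi$ have labels in
$\Delta_1\times\Delta_2$. By irreducibility, $\br\phi\psi$ vanishes unless both
have the same labels $\lambda,\mu$, and then it is the number
$d(\mu)^{-1}E(\phi^*\psi)$. As $E$ is faithful, this is a scalar product on
$H(\lambda,\mu)$. Choose an orthonormal basis in each of these spaces, taking
$\phi_0=1$ in $H(\id,\id)=\CC$. Together they form a finite family $(\phi_l)$
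with $\br{\phi_k}{\phi_l}=\delta_{kl}$. Write
$\rho_l=\lambda_l\otimes\mu_l\opp$ for $\rho_{\phi_l}$. Choose isometries
$W_l\in A$ with $\sum_lW_lW_l^*=1$, and put
$$\theta=\sum_lW_l\,\rho_l(\,\cdot\,)\,W_l^*,\qquad w=W_0 .$$
Then $\theta$ has the asserted decomposition. In particular,
$\Hom(\id_A,\theta)=\CC w$.

{\em The multiplication.} For an arbitrary arrow $\phi$ put
$W(\phi)=\sum_lW_l\br{\phi_l}\phi\in\Hom(\rho_\phi,\theta)$. By orthonormality
and (L2),
\begin{equation}\label{nat}
W(\phi_l)=W_l,\qquad W(v^*\phi s)=W(\phi)\,(s\otimes j(v)).
\end{equation}
Define $m=\sum_{k,l}W(\phi_k\times\phi_l)\,(W_k\times W_l)^*\in
\Hom(\theta^2,\theta)$. Then, for all arrows,
\begin{equation}\label{mult}
m\,\big(W(\phi)\times W(\psi)\big)=W(\phi\times\psi).
\end{equation}
For basis arrows this is the definition of $m$. If $\phi,\psi$ are replaced by
$v^*\phi s$, $v'^*\psi s'$, then by (\ref{nat}) both sides are multiplied on the
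right by $(s\times s')\otimes j(v\times v')$. Decomposing its labels into
irreducibles shows that every arrow is a linear combination of arrows
$v^*\phi_ls$, so (\ref{mult}) holds in general.

By (\ref{mult}), both $mwW_l=m(w\times W_l)$ and $m\theta(w)W_l=m(W_l\times w)$
equal $W_l$. Likewise, left multiplication by either $mm$ or $m\theta(m)$ takes
$W_k\times W_l\times W_n$ to $W(\phi_k\times\phi_l\times\phi_n)$. Since the
range projections of these isometries sum to $1$,
\begin{equation}\label{alg}
mw=m\theta(w)=1,\qquad mm=m\theta(m).
\end{equation}

{\em The algebra.} Put
$$B=\{\,b\in A:\ bm=m\theta(b)\,\}.$$
This is a $\sigma$-weakly closed subalgebra of $A$. It contains $\theta(A)$
because $m\in\Hom(\theta^2,\theta)$, and it contains $m$ by (\ref{alg}). Every
$b\in B$ satisfies
\begin{equation}\label{expand}
b=bm\theta(w)=m\theta(bw).
\end{equation}
Hence $B=m\theta(A)=\sum_lV(\phi_l)\theta(A)$, where
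$V(\phi)=m\theta(W(\phi))\in B$.

We show that $V(\phi)^*\in B$. By (\ref{mult}),
$V(\phi)W_l=W(\phi_l\times\phi)$, that is,
$W_k^*V(\phi)W_l=\br{\phi_k}{\phi_l\times\phi}$. Now (L1) and (L3) give
$$W_k^*V(\phi)^*W_l=\br{\phi_k\times\phi}{\phi_l}
=\br{\phi_k}{\phi_l\times\bar\phi}\,\rho_l(r)
=W_k^*V(\bar\phi)\,\theta(r)W_l$$
for all $k,l$. So $V(\phi)^*=V(\bar\phi)\theta(r)\in B$, and $B$ is a von
Neumann algebra.

{\em The inclusion.} If $b\in B$ commutes with $\theta(A)$, then
$bw\in\Hom(\id_A,\theta)=\CC w$, and $b$ is a scalar by (\ref{expand}) and
(\ref{alg}). Thus $B$ is a factor containing $\theta(A)$ irreducibly. It is of
type III, since $b\mapsto\theta(w^*bw)$ is a normal conditional expectation onto
$\theta(A)$, faithful by (\ref{expand}).

Let $\iota:A\to B$ be the map $a\mapsto\theta(a)$, and let $\bar\iota:B\to A$ be
the inclusion map. Then $\bar\iota\iota=\theta$ and
$w\in\Hom(\id_A,\bar\iota\iota)$. The relation defining $B$ says that
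$m\in\Hom(\iota\bar\iota,\id_B)$. The identities $m\theta(w)=1$ and $(mw)^*=1$
are the conjugate equations (F2) for $R=w$ and $\bar R=m^*$. So $\iota$ has
finite index, $\bar\iota$ is its conjugate, and $\theta$ is its dual canonical
endomorphism. \QED

\medskip
{\em Proof of the Proposition:} The operator $mm^*\in B$ commutes with
$\theta(A)$, so it is a scalar, and $w_1=m^*/\|m\|$ up to a phase. Abbreviate
$\eps_1=\eps_1(\lambda_k,\lambda_l)$ and $\eps_2=\eps_2(\mu_k,\mu_l)$. The
unitary $\eps(\theta,\theta)$ is defined by
$\eps(\theta,\theta)(W_k\times W_l)=(W_l\times W_k)(\eps_1\otimes j(\eps_2))$.
By (\ref{mult}), (\ref{nat}) and (E3),
$$m\,\eps(\theta,\theta)(W_k\times W_l)
=W\big(\eps_2^*(\phi_l\times\phi_k)\eps_1\big)
=W(\phi_k\times\phi_l)=m\,(W_k\times W_l).$$
Hence $m\,\eps(\theta,\theta)=m$, which is equivalent to the claim. \QED

\section{Conclusion}

The Theorem reduces to one use of Frobenius reciprocity, (L3), which identifies
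the adjoint of multiplication by $\phi$ in terms of multiplication by
$\bar\phi$. The two remaining Q-system relations which Rehren computes become
consequences: the Frobenius relation $m^*m=m\theta(m^*)$ says that $m^*\in B$,
and $m^*$ is a multiple of an isometry by irreducibility. The argument also uses
somewhat less than was assumed. Finiteness of the systems serves only to ensure
that $Z$ has finitely many non-zero entries. Finiteness of the two indices
serves only to provide a faithful conditional expectation onto $N_1$.

\end{document}
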